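# A short proof of the sharp Makai inequality for Poincaré–Sobolev constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisante and Prinari proved the sharp lower bound for the Poincaré–Sobolev constants of a convex set in terms of its volume and perimeter. We give a short, self-contained proof, including sharpness. The geometric part of the argument reduces to one application of the Brunn–Minkowski inequality.

## 1. The theorem and earlier proofs

Let $N\ge2$, and let $\Omega\subset\mathbb R^N$ be a nonempty bounded open convex set with volume $|\Omega|$ and perimeter $P(\Omega)=\mathcal H^{N-1}(\partial\Omega)$. Put

$$
\lambda_{p,q}(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\|\nabla u\|_p^p}{\|u\|_q^p},
\qquad
\pi_{p,q}=\inf_{0\ne w\in C_c^\infty(0,1)}\frac{\|w'\|_p}{\|w\|_q}.
$$

**Theorem.** *Let $1\le p<\infty$ and $0<q<p$. Then*

$$
\lambda_{p,q}(\Omega)\left(\frac{|\Omega|^{1-\frac1p+\frac1q}}{P(\Omega)}\right)^{p}
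\ \ge\
\left(\frac{\pi_{p,q}}{2N}\right)^p\prod_{j=2}^N\left(1+\frac{pq}{j(p-q)}\right)^{\frac pq-1}.
\tag{1}
$$

*The left side tends to the right side, as $\varepsilon\to0$, along the cones*

$$
\Omega_\varepsilon=\{(x,y)\in\mathbb R^{N-1}\times\mathbb R:\ |x|<1,\ 0<y<\varepsilon(1-|x|)\}.
$$

For $q\ge1$ this is the main theorem of Pisante and Prinari [PP, Theorem 1.1]. The range $0<q<1$ needs no extra work in our proof.

### Previous results

The case $N=p=2$, $q=1$ is due to Makai [M]. Fragalà, Gazzola and Lamboley [FGL] treated $N=2$, $q=1$ and all $p>1$. The case $p=2$, $q=1$ in every dimension was conjectured by Briani, Buttazzo and Prinari [BBP]. It was also proved, independently of [PP], by Amato, Gavitone and Sannipoli [AGS].

To my knowledge, [PP] contains the only earlier proof for general $p$ and $q$. Following Makai, it passes through a moment $\int_\Omega d^\beta$ of the distance $d(x)=\operatorname{dist}(x,\partial\Omega)$. The bound for $\lambda_{p,q}$ in terms of this moment is quoted from Prinari and Zagati [PZ].

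The key estimate of [PP] bounds the moment in terms of volume and perimeter. Its proof starts from the concavity of $t\mapsto P(\{d>t\})^{1/(N-1)}$, which comes from the general Brunn–Minkowski theorem for mixed volumes. It then constructs a comparison profile depending on the inradius and on an implicitly defined parameter. A sign-change argument and a polynomial inequality settle $\beta=1$, and Borell's reverse Hölder inequality gives $\beta>1$. The proof in [AGS] uses the same comparison profile and a different polynomial inequality for $\beta=2$.

### What is new

We keep Makai's use of the distance function and prove all three parts of the argument in full.

1. **The key estimate (Section 3).** This is the main simplification. A single set inclusion bounds the *volume* of $\{d>t\}$ for every $t$, and integrating gives all the sharp moment bounds at once. None of the ingredients in the preceding paragraph is needed. The underlying concavity of $|\{d>t\}|^{1/N}$ is classical, and [AGS, §2.2] uses it to bound this function from below by a chord. Our observation is that its tangent line at $t=0$ already gives the sharp constant in (1).

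2. **The Prinari–Zagati inequality (Section 4).** The idea of slicing a polytope perpendicularly to its facets is that of [M] and [PZ]. We replace the analysis of faces and cells in [PZ] by the monotonicity of an affine function along a line, and we need no limit of polytopes.

3. **Sharpness (Section 5).** We use a test function of the same form as in [PP]. On the cone the variables separate. This removes the cutoff, the existence and regularity of a one-dimensional minimizer, and the distinction between $p\le2$ and $p\ge2$.

## 2. Notation and tools

We use two textbook facts about nonempty bounded open convex sets $K,L\subset\mathbb R^N$. They are the Brunn–Minkowski inequality [S, Theorem 7.1.1] and Minkowski's formula for the perimeter, which is the first-order part of Steiner's formula [S, §4.2]:

$$
|K+L|^{1/N}\ge|K|^{1/N}+|L|^{1/N},
\qquad
|K+sB|=|K|+sP(K)+o(s)\quad(s\downarrow0).
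$$

Here $B$ is the closed unit ball. We also use Euler's integral

$$
\int_0^1s^{a-1}(1-s)^m\,ds=\frac{m!}{a(a+1)\cdots(a+m)}\qquad(a>0,\ m=0,1,2,\dots).
\tag{2}
$$

Lipschitz functions vanishing on the boundary belong to $W_0^{1,p}$, so they are admissible in the infima defining $\lambda_{p,q}$ and $\pi_{p,q}$.

Define $\beta$, $\kappa$ and $R=R(\Omega)$ by

$$
\frac1\beta=\frac1q-\frac1p,\qquad
\kappa=\prod_{j=2}^N\frac{j}{\beta+j},\qquad
R=\frac{N|\Omega|}{P(\Omega)},
$$

and set

$$
M(\Omega)=2R\,(\kappa|\Omega|)^{1/\beta}\,\lambda_{p,q}(\Omega)^{1/p}.
$$

The left side of (1) divided by the right side equals $(M(\Omega)/\pi_{p,q})^p$. So we must prove that

$$
M(\Omega)\ge\pi_{p,q}\qquad\text{and}\qquad \lim_{\varepsilon\to0}M(\Omega_\varepsilon)=\pi_{p,q}.
$$

## 3. The distance to the boundary

**Lemma 1.** *For $t>0$, the set $E_t=\{x\in\Omega:d(x)>t\}$ satisfies*

$$
|E_t|\le|\Omega|\,(1-t/R)_+^N.
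\tag{3}
$$

*Consequently,*

$$
(\beta+1)\int_\Omega d^\beta\le\kappa|\Omega|R^\beta.
\tag{4}
$$

*Proof.* The set $E_t=\{x:x+tB\subset\Omega\}$ is open and convex. To prove (3), we may assume it is nonempty. For $s>0$, the convexity of $\Omega$ gives

$$
(\Omega+stB)+sE_t\ \subset\ \Omega+s\Omega\ =\ (1+s)\Omega .
$$

By the Brunn–Minkowski inequality,

$$
|\Omega+stB|^{1/N}+s|E_t|^{1/N}\le(1+s)|\Omega|^{1/N}.
$$

By Minkowski's formula, the first term is $|\Omega|^{1/N}(1+st/R)+o(s)$. Subtract $|\Omega|^{1/N}$, divide by $s$ and let $s\downarrow0$. This gives $|E_t|^{1/N}\le|\Omega|^{1/N}(1-t/R)$, which proves (3).

By the layer-cake formula, (3) and (2),

$$
\int_\Omega d^\beta=\int_0^\infty\beta t^{\beta-1}|E_t|\,dt
\le|\Omega|R^\beta\int_0^1\beta s^{\beta-1}(1-s)^N\,ds
=\frac{\kappa|\Omega|R^\beta}{\beta+1}.\qquad\square
$$

For balls, (3) is an equality. Thus (4), proved in [PP] for $\beta\ge1$, holds and is sharp for every $\beta>0$.

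## 4. The lower bound

**Lemma 2** (due to [PZ] for $q\ge1$). *Every nonzero $u\in C_c^\infty(\Omega)$ satisfies*

$$
\pi_{p,q}\|u\|_q\le2\left((\beta+1)\int_\Omega d^\beta\right)^{1/\beta}\|\nabla u\|_p .
\tag{5}
$$

*Proof.* **One segment.** Let $v\in C^1([0,\ell])$ with $v(0)=0$. Testing the definition of $\pi_{p,q}$ with $w(s)=v(2\ell\min\{s,1-s\})$ gives $\pi_{p,q}\,\ell^{-1/q}\|v\|_q\le2\ell^{1-1/p}\|v'\|_p$. Equivalently,

$$
\left(\frac{\pi_{p,q}}2\right)^q\int_0^\ell|v|^q
\le\big(\ell^{\beta+1}\big)^{q/\beta}\left(\int_0^\ell|v'|^p\right)^{q/p}.
\tag{6}
$$

**Cutting into segments.** Extend $u$ by zero. Cover its support by finitely many open cubes contained in $\Omega$, and let $Q\subset\Omega$ be their convex hull. This is an open polytope, so

$$
Q=\{a_1>0,\dots,a_m>0\},
$$

where the $a_i$ are distinct affine functions whose gradients $n_i$ are unit vectors. Up to a null set, $Q$ is the disjoint union of the open sets

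$$
Q_i=\{0<a_i<a_j\ \text{ for all }j\ne i\}.
$$

Fix $z$ in the hyperplane $H_i=\{a_i=0\}$. Along the line $z+tn_i$ we have $a_i=t$, while each $a_j-a_i$ has slope $n_j\cdot n_i-1\le0$. Hence the line meets $Q_i$ in an interval of the form $0<t<\ell_i(z)$, with $\ell_i(z)=0$ if the interval is empty. By Fubini's theorem, every continuous $f\ge0$ on $Q$ satisfies

$$
\int_Qf=\sum_i\int_{H_i}\int_0^{\ell_i(z)}f(z+tn_i)\,dt\,dz.
\tag{7}
$$

At a point $z+tn_i\in Q_i$, all the $a_j$ are at least $t$. The open ball of radius $t$ about this point therefore lies in $Q\subset\Omega$, so $d(z+tn_i)\ge t$. Taking $f=d^\beta$ in (7) gives

$$
\sum_i\int_{H_i}\ell_i^{\beta+1}\,dz\le(\beta+1)\int_\Omega d^\beta.
\tag{8}
$$

**Adding up.** For $z\in H_i$ we have $z\notin Q$, so $u(z)=0$. Apply (6) to $v(t)=u(z+tn_i)$ on $[0,\ell_i(z)]$, integrate over $z$ and sum over $i$. Since $q/\beta+q/p=1$, Hölder's inequality and (7) give

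$$
\left(\frac{\pi_{p,q}}2\right)^q\int_\Omega|u|^q
\le\left(\sum_i\int_{H_i}\ell_i^{\beta+1}\,dz\right)^{q/\beta}
\left(\int_\Omega|\nabla u|^p\right)^{q/p}.
$$

Together with (8), this proves (5). $\square$

Inserting (4) into (5) gives

$$
\pi_{p,q}\|u\|_q\le2R\,(\kappa|\Omega|)^{1/\beta}\|\nabla u\|_p .
$$

Thus $M(\Omega)\ge\pi_{p,q}$, which is (1).

## 5. Sharpness

Let $D$ be the open unit ball of $\mathbb R^{N-1}$, let $\omega$ be its volume, and put $h(x)=1-|x|$. Then

$$
|\Omega_\varepsilon|=\frac{\varepsilon\omega}N,\qquad
P(\Omega_\varepsilon)=\omega\big(1+\sqrt{1+\varepsilon^2}\big),
\qquad\text{so}\qquad 2R(\Omega_\varepsilon)\le\varepsilon .
$$

By polar coordinates and (2),

$$
\int_Dh^{\beta+1}=(N-1)\,\omega\int_0^1r^{\beta+1}(1-r)^{N-2}\,dr=\frac{\kappa\omega}N.
$$

On $\Omega_\varepsilon$ write $s=y/(\varepsilon h(x))\in(0,1)$. For fixed $x$ we have $dy=\varepsilon h\,ds$. Hence every $g\in C([0,1])$ satisfies

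$$
\int_{\Omega_\varepsilon}h(x)^\beta g(s)\,dx\,dy=\kappa|\Omega_\varepsilon|\int_0^1g(s)\,ds .
\tag{9}
$$

Fix a nonzero $w\in C_c^\infty(0,1)$ and put

$$
u(x,y)=h(x)^{\beta/q}\,w(s).
$$

This function is locally Lipschitz in $\Omega_\varepsilon$ and tends to zero at the boundary. Since $\beta/q-1=\beta/p$, for $x\ne0$ we have

$$
\partial_yu=\varepsilon^{-1}h^{\beta/p}w'(s),\qquad
\nabla_xu=h^{\beta/p}\Big(\tfrac\beta q\,w(s)-s\,w'(s)\Big)\nabla h .
$$

As $|\nabla h|=1$, it follows that

$$
\varepsilon|\nabla u|\le h^{\beta/p}\big(|w'(s)|+C\varepsilon\big),
$$

where $C$ depends only on $w$, $p$ and $q$. In particular, $u$ is Lipschitz and hence admissible. By (9) and the triangle inequality in $L^p(0,1)$,

$$
\|u\|_q=(\kappa|\Omega_\varepsilon|)^{1/q}\|w\|_q,\qquad
\varepsilon\|\nabla u\|_p\le(\kappa|\Omega_\varepsilon|)^{1/p}\big(\|w'\|_p+C\varepsilon\big).
$$

Combining these with the lower bound already proved, we obtain

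$$
\pi_{p,q}\le M(\Omega_\varepsilon)
\le\varepsilon\,(\kappa|\Omega_\varepsilon|)^{1/\beta}\,\frac{\|\nabla u\|_p}{\|u\|_q}
\le\frac{\|w'\|_p+C\varepsilon}{\|w\|_q}.
$$

Take the upper limit as $\varepsilon\to0$, and then the infimum over $w$. This gives $M(\Omega_\varepsilon)\to\pi_{p,q}$ and completes the proof of the theorem. $\blacksquare$
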